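\documentclass[twocolumn,aps,prd,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks[3]
\newcommand{\ud}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\mpl}{M_P}

\begin{document}

\title{Can a black hole with a heavy graviton near its horizon be stable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang and Zhou have proposed that the graviton may be very light in weak fields and yet heavy near a black hole, and have argued from the scattering of a test scalar that this produces ringdown echoes. We prove that the hairy black holes they presented are unstable, as is every static, spherical, asymptotically flat, non-extremal black hole whose hair is a minimally coupled canonical scalar, whatever the potential. We then construct a Lorentz-violating model with two degrees of freedom in which the graviton mass is set by the gravitational redshift. The statically sliced Schwarzschild black hole is an exact solution however heavy the graviton is near the horizon, and we prove its linear stability for all multipoles and both parities. Echoes now follow from the metric perturbations themselves, with reflection amplitudes that we find in closed form. These are of order one at the ringdown frequency, differ between the two parities and, unlike that of a test scalar, vanish at low frequency.
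\end{abstract}

\maketitle

Gravitational waves (GWs) from binary mergers \cite{LIGO} carry information about the immediate surroundings of black hole horizons. Any structure there that reflects GWs would add delayed echoes to the ringdown \cite{Cardoso}, and searches for them are ongoing \cite{search}. The reflectivity is usually put in by hand, which leaves open whether a given modification of general relativity (GR) has a stable black hole that reflects.

Massive gravity suggests a mechanism. In mass-varying massive gravity (MVMG) \cite{MVMG}, the de Rham-Gabadadze-Tolley (dRGT) potential \cite{dRGT} is multiplied by a function of a scalar field, and black holes can have scalar hair \cite{TWZ}. Zhang and Zhou \cite{ZZ} found numerical solutions in which this hair makes the graviton heavy only near the horizon, and obtained echoes for a test scalar given the same mass. They did not study the metric perturbations or the stability of these black holes. Dong and Stojkovic \cite{DS} later found echoes in dRGT gravity from a postulated term in the Regge-Wheeler equation. Wu \cite{Wu} has recently perturbed the hairless black holes of MVMG, leaving the hairy ones open. Metric perturbations have also been worked out in the minimal theory of massive gravity \cite{MTMG,RL}, where the mass is uniform. There the Schwarzschild solution has just been found to have growing quasi-bound states \cite{DMR}.

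In this paper, we first show that the black holes presented in Ref.~\cite{ZZ} are unstable and that no choice of potentials can rescue them. We then realize the idea of Ref.~\cite{ZZ} in a model without a scalar. Its black hole is known exactly, is linearly stable for an arbitrarily large graviton mass, and reflects actual GWs. To our knowledge, no earlier massive gravity solution has been shown to have these three properties.

The action of Ref.~\cite{ZZ} is
\begin{equation}
\label{mvmg}
S=\mpl^2\!\int\!\ud^4x\sqrt{-g}\left[\frac R2+V(\si)\,\mc U-\frac{(\pd\si)^2}{2}-W(\si)\right],
\end{equation}
where $V>0$ and $\mc U=e_2+\alpha_3e_3+\alpha_4e_4$. The $e_n$ are the elementary symmetric polynomials of $\mc K=1-\sqrt{g^{-1}f}$, with $f$ a flat metric. The solutions presented there have $\alpha_3=-2/k_3$ and $\alpha_4=3/k_3^2$, where $k_3$ is the angular eigenvalue of $\mc K$. For this choice they solve the Einstein-scalar equations with the potential $\mc W=W-k_3^2V$, and a growing spherical mode of that system is also a growing mode of (\ref{mvmg}) (see the Appendix).

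Einstein-scalar black holes have been found unstable case by case \cite{NS,AD}, although stable examples have also been reported \cite{GQ}. The question can be settled in general. Take any smooth $\mc W$ and any static solution
\begin{equation}
\label{ansatz}
\ud s^2=-A\,\ud t^2+\ud r^2/F+r^2\ud\Omega^2
\end{equation}
with a regular non-degenerate horizon and non-constant $\si(r)$. We assume flat asymptotics, with $A\to1$, $\si'=O(r^{-2})$ and a non-tachyonic vacuum, $\mc W_{\si\si}\geq0$ at infinity. A prime denotes $\pd_r$. A spherical perturbation $u=\delta\si$, including its back-reaction, obeys $\ddot u=-A\mc Lu$, where
\begin{align}
\label{L}
\mc Lu={}&-Fu''-\frac{F+G}{r}u'\nonumber\\
&+\left(\mc W_{\si\si}+2r\si'\mc W_\si-G\si'^2\right)u
\end{align}
and $G=1-r^2\mc W$. In flat space, the instability of a bounce is exposed by the derivative of its profile \cite{CC}. The right analogue here is $u_0=\sqrt A\,\si'$, for which the potential drops out entirely:
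\begin{equation}
\label{identity}
A\mc Lu_0=-\Gamma_0^2u_0,\quad
\Gamma_0^2=\frac{A}{r^2}+AF\left(\frac{A'}{2A}-\frac1r\right)^2 .
\end{equation}
Both equations are derived in the Appendix.

In the tortoise coordinate $x$, with $\ud x=\ud r/\sqrt{AF}$, the operator $A\mc L$ acts on $ru$ as a Schr\"odinger operator. Its potential is bounded, vanishes at the horizon and has a non-negative limit at infinity, so any negative spectrum consists of bound states. Since $ru_0$ is square integrable and $\Gamma_0$ is bounded, the Rayleigh-Ritz principle gives a mode growing as $e^{\Gamma t}$ with
\begin{equation}
\label{rate}
\Gamma^2\geq\frac{\int\ud x\,r^2u_0^2\,\Gamma_0^2}{\int\ud x\,r^2u_0^2}>0 .
\end{equation}
At the horizon $r=r_h$, $\Gamma_0$ equals the surface gravity. Hair that is confined near the horizon of a nearly Schwarzschild metric therefore has an $e$-folding time of at most about $2r_h$, which is shorter than the echo delay.

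We thus need another way for the graviton to sense the horizon, and we shall use the redshift. Introduce a preferred foliation with lapse $N$, spatial metric $\gamma_{ij}$ and extrinsic curvature $K_{ij}$ of trace $K$, together with three Stueckelberg fields $\phi^a$. Consider the action
\begin{equation}
\label{model}
S=\frac{\mpl^2}{2}\!\int\!\ud^4x\sqrt{-g}\left[R+\frac23K^2-\frac{m^2(N)}{4}s^{ab}s^{ab}\right],
\end{equation}
with minimally coupled matter, where
\begin{equation}
s^{ab}=\delta^{ab}-\frac{3B^{ab}}{B^{cc}},\qquad
B^{ab}=\gamma^{ij}\pd_i\phi^a\pd_j\phi^b .
\end{equation}
The strain $s^{ab}$ vanishes when $\phi^a$ maps the slice conformally into flat space. We restrict to asymptotically flat spacetimes with $N\to1$. The function $m^2(N)\geq0$ is bounded and vanishes for $N<N_1$, where $N_1>0$ may be as small as we like. It is otherwise arbitrary. We have in mind a tiny value $m=m_0$ for $N>N_2$ and a large value for $N_1<N<N_2\ll1$.

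Both ingredients have precedents. The first two terms are Ho\v rava gravity at $\lambda=1/3$, which has no scalar graviton \cite{Horava,BRS}. The last belongs to Dubovsky's class of Lorentz-violating masses \cite{Dubovsky}, with a traceless strain like that used by Lin \cite{Lin}.

The added terms are quadratic in $K$ and $s^{ab}$. Hence every GR solution with maximal, conformally flat slices solves (\ref{model}) exactly, in analogy with the lemma for flat slices in Ref.~\cite{DLMO}. This includes all static spherical stars and, for any $r_h$, the Schwarzschild black hole with its static slices:
\begin{gather}
\label{bh}
\ud s^2=-N^2\ud t^2+r^2(\ud z^2+\ud\Omega^2),\quad \phi^a\propto e^z\hat n^a,\\
r=r_h\cosh^2\frac z2,\qquad N=\tanh\frac z2=\sqrt{1-\frac{r_h}{r}} .\nonumber
\end{gather}
Here $\hat n^a$ is the unit radial vector. The graviton is heavy in a layer between the proper distances $2r_hN_1$ and $2r_hN_2$ from the horizon. The Kerr metric is likewise a solution to first order in the spin.

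Two remarks on the consistency of the model are in order. First, the $K^2$ term removes the trace of $K_{ij}$ from the ADM Lagrangian. Only the five components of the unimodular part of $\gamma_{ij}$ then carry time derivatives, while $N$, $\det\gamma$ and $\phi^a$ are auxiliary. Spatial diffeomorphisms remove three of the five. There are thus at most two degrees of freedom in the full nonlinear theory, and no Boulware-Deser ghost. Both appear in the linear theory below.

Second, about a static background the $K^2$ term only fixes the slicing. Displace the slices by a small proper time $\tau$. Because the background has $K_{ij}=0$, this leaves $\delta\gamma_{ij}$ and $\delta\phi^a$ unchanged, and shifts $\delta K$ by $-\nabla^2\tau$. The only part of the quadratic action that responds is the $K^2$ term, so the field equations imply $\nabla^2(N\delta K)=0$. We require $NK$ to vanish at the horizon and at infinity, which gives $\delta K=0$. The linear equations are therefore those of
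\begin{equation}
\label{quad}
S^{(2)}=S^{(2)}_{\rm GR}-\frac{\mpl^2}{8}\int\ud t\,\ud^3x\,N\sqrt\gamma\,m^2s_{ij}s^{ij}.
\end{equation}
Here $s_{ij}$ is the traceless part of $\delta\gamma_{ij}-2\nabla_{(i}\xi_{j)}$, with $\delta\phi^a=\xi^i\pd_i\phi^a$, and $N$ and $m$ take their background values.

About Minkowski space, $\xi^i$ absorbs the scalar and vector parts of $s_{ij}$. These sectors are then exactly as in GR, with no van Dam-Veltman-Zakharov discontinuity, and the two tensor modes obey $\omega^2=k^2+m_0^2$. Next to the horizon, where $m=0$, the linearized vacuum Einstein equations hold, so GWs fall in as they do in GR.

We now turn to the perturbations of the black hole (\ref{bh}). The equation for $\xi^i$ says that it minimizes $\int N\sqrt\gamma\,m^2s_{ij}s^{ij}$ on each slice. For $l=0,1$ the minimum is zero, and only the GR shifts of mass, spin and position remain. For $l\geq2$, let $L=l(l+1)$ and $\mu=L-2$. The mass term contains neither $\delta N$ nor the shift, so the constraints can be solved as in GR \cite{Moncrief,MP}. As shown in the Appendix, each even ($+$) or odd ($-$) mode then has the action $\frac18\mpl^2L\mu\int\ud t\,(\int\ud x\,P\dot\Psi-E)$, with
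\begin{equation}
\label{energy}
E=\frac12\int\ud x\left(P^2+\Psi_x^2+U_\pm\Psi^2\right)+\frac12\mc E_\pm .
\end{equation}
Subscripts $x$ and $z$ denote derivatives. The variable $\Psi$ is the usual gauge-invariant master function, and
\begin{align}
U_-&=N^2\left(\frac L{r^2}-\frac{3r_h}{r^3}\right),\qquad \Lambda=\mu+\frac{3r_h}{r},\nonumber\\
U_+&=\frac{N^2}{\Lambda^2}\left[\mu^2\Big(\frac L{r^2}+\frac{3r_h}{r^3}\Big)+\frac{9r_h^2}{r^4}\Big(\mu+\frac{r_h}r\Big)\right]
\end{align}
are the Regge-Wheeler and Zerilli potentials. The graviton mass enters through $U_m=N^2m^2$ in
\begin{align}
\label{Eodd}
\mc E_-&=\min_\eta\int\ud x\,r^2U_m\left[\eta^2+\frac1\mu\Big(\frac PN-\eta_z\Big)^2\right],\\
\label{Eeven}
\mc E_+&=\min_{\eta,\chi}\int\ud x\,r^2U_m\Big[\eta^2+\frac1\mu(\eta_z+\chi)^2\nonumber\\
&\qquad\qquad+\frac4{3L\mu}\Big(w-\chi_z-\frac L2\eta\Big)^2\Big],
\end{align}
where $\eta$ and $\chi$ are the components of $\xi^i$, and $w$ is the linear expression in $\Psi$ given in Eq.~(\ref{w}).

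Stability follows at once. The energy $E$ is conserved, and each of its terms is non-negative, with $U_\pm>0$ outside the horizon. Hence $\int\ud x\,(P^2+\Psi_x^2+U_\pm\Psi^2)\leq2E$ at all times. By the one-dimensional Sobolev inequality, $|\Psi(t,x)|\leq C(x)\sqrt E$, with $C$ independent of $t$ and of the mass function. No finite-energy mode can grow, however large $m$ is. In particular there are no growing quasi-bound states of the kind found on horizon-crossing slices in Ref.~\cite{DMR}.

To find the echoes, we neglect $m_0$ and take the layer to have sharp edges, with $U_m$ lying between two positive constants inside it. The layer occupies $x_1<x<x_2$, where
\begin{equation}
x_i\simeq r_h(1+2\ln N_i),\quad \Delta\equiv x_2-x_1\simeq2r_h\ln\frac{N_2}{N_1}.
\end{equation}
For $N_2\ll1$, at fixed $l$ and $\Delta$, the potentials $U_\pm$ are negligible there and the minimizations can be carried out explicitly (see the Appendix). Up to corrections of order $N_2^2$, both parities obey
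\begin{equation}
\label{master}
\left(-\pd_t^2+\pd_x^2\right)\Phi=U_m\left(\Phi-\mc P_\pm\Phi\right).
\end{equation}
For even parity $\Phi=\Psi$, and for odd parity $\Phi_x=P$ and $\dot\Phi=\Psi_x$. The $\mc P_\pm$ are orthogonal projectors for the measure $U_m\ud x$. The range of $\mc P_-$ is the constants, and that of $\mc P_+$ is the functions $a+bN$. The test scalar of Ref.~\cite{ZZ} obeys Eq.~(\ref{master}) without the projector. The graviton differs because the Stueckelberg fields can relax part of the strain at no cost.

Send in a wave of frequency $\omega$, so that $\Phi=e^{-i\omega(x-x_2)}+\rho\,e^{i\omega(x-x_2)}$ for $x>x_2$ and $\Phi\propto e^{-i\omega x}$ for $x<x_1$. Multiply Eq.~(\ref{master}) by any $\theta(x)$ in the range of $\mc P_\pm$ and integrate over the layer. The mass drops out, leaving
\begin{equation}
\label{weak}
\int\ud x\,(\theta_x\Phi_x-\omega^2\theta\Phi)=i\omega\left[\theta(\Phi-2)\big|_{x_2}+\theta\Phi\big|_{x_1}\right].
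\end{equation}
For a heavy graviton, $U_mr_h^2\gg1$, we have $\Phi\to\mc P_\pm\Phi$ uniformly in the layer, and Eq.~(\ref{weak}) determines $\Phi$.

For odd parity, $\Phi=1+\rho$ throughout the layer, and $\theta=1$ gives $-\omega^2\Delta(1+\rho)=2i\omega\rho$. Since $\Psi=\Phi$ for ingoing waves and $\Psi=-\Phi$ for outgoing ones, the reflection amplitude of $\Psi$ is $-\rho$, that is,
\begin{equation}
\label{Rodd}
\mc R_-=\frac{\omega\Delta}{\omega\Delta+2i}.
\end{equation}
For even parity, use the basis $\theta_2=(N-N_1)/(N_2-N_1)$ and $\theta_1=1-\theta_2$. Define the elementary integrals $D_{ij}=\int\ud x\,(\pd_x\theta_i\,\pd_x\theta_j-\omega^2\theta_i\theta_j)$. Equation (\ref{weak}) becomes $\sum_j(D_{ij}-i\omega\delta_{ij})\Phi(x_j)=-2i\omega\delta_{i2}$, and $\mc R_+=\Phi(x_2)-1$ is
\begin{equation}
\label{Reven}
\mc R_+=-\frac{(D_{11}-i\omega)(D_{22}+i\omega)-D_{12}^2}{(D_{11}-i\omega)(D_{22}-i\omega)-D_{12}^2}.
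\end{equation}

These amplitudes depend only on $\omega r_h$ and $N_2/N_1$, and not on the size or profile of the graviton mass. A test scalar would have $\mc R=-1$ at all frequencies in this limit, whereas $\mc R_\pm\to0$ as $\omega\to0$.

The signal follows by summing over round trips between the layer and the photon sphere \cite{Mark}. Let $\mc R_{\rm bh}$ and $\mc T_{\rm bh}$ be the GR reflection and transmission amplitudes for waves leaving the horizon. A wave $e^{-i\omega x}$ that GR would lose to the black hole then returns to infinity with the amplitude
\begin{equation}
\frac{\mc T_{\rm bh}\,\mc R_\pm e^{-2i\omega x_2}}{1-\mc R_{\rm bh}\mc R_\pm e^{-2i\omega x_2}} .
\end{equation}
This is a train of echoes with spacing $4r_h\ln(1/N_2)+O(r_h)$.

As an example, take $m=10^{-6}\,$eV between $N_1=10^{-3}$ and $N_2=10^{-2}$. Then $Nmr_h>40$ in the layer for every black hole above $3M_\odot$, so one set of parameters covers stellar and supermassive black holes alike. At the dominant ringdown frequency $\omega r_h=0.747$, Eqs.~(\ref{Rodd}) and (\ref{Reven}) give $|\mc R_-|\simeq0.86$ and $|\mc R_+|\simeq0.59$. For a $60M_\odot$ black hole the spacing is about $10\,$ms.

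In summary, scalar hair of the kind used in Ref.~\cite{ZZ} cannot hold a heavy graviton near a black hole, because it always has the growing mode (\ref{rate}). A mass that depends on the redshift can. In the model (\ref{model}) the black hole is exact and linearly stable with no upper limit on the graviton mass, and its GW echoes are calculable and depend on parity.

Several questions remain open. Our instability proof does not cover MVMG with general $\alpha_3$ and $\alpha_4$. We have not treated rapid rotation or cosmology in the new model. Nor have we shown how the solution (\ref{bh}) forms. Its preferred slices end at the bifurcation sphere, whereas the maximal slices of spherical collapse come to cross the horizon with $N=3\sqrt3/16$ \cite{Estabrook}. A layer at $N\ll1$ would then be hidden, and our stability proof would not apply. Predictions for merger remnants therefore need a further mechanism that selects the static slices, just as those of Ref.~\cite{ZZ} need one that excites the hair.

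\appendix
\section{Appendix}

This appendix supplies the derivations used above, beginning with Eqs.~(\ref{L}) and (\ref{identity}). Let the functions in (\ref{ansatz}) depend on $t$, and write $A=FZ^2$. The Einstein-scalar equations give
\begin{gather}
(rFZ)'=ZG,\qquad \dot F=-rF\dot\si\si',\nonumber\\
F\si''+\frac{F+G}{r}\si'-\mc W_\si=\frac1Z\,\pd_t\frac{\dot\si}{FZ}.
\label{scalar}
\end{gather}
A mode of nonzero frequency thus has $\delta F=-rF\si'u$ and $\delta G=-r^2\mc W_\si u$. Inserting these in the linearization of (\ref{scalar}), and eliminating $\si''$ with the background equation, gives Eq.~(\ref{L}).

With $\nu=A'/2A$, the static Einstein equations also give
\begin{equation}
\label{nu}
2F\nu=F'+rF\si'^2,\qquad F\nu'+\frac{F+G}{r}\nu=-\mc W .
\end{equation}
Differentiate the static form of (\ref{scalar}), and use $G'=-2r\mc W-r^2\mc W_\si\si'$ and $r\si'\mc W_\si-G\si'^2=rF\si'\si''+F\si'^2$. With the first relation in (\ref{nu}), this yields
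\begin{equation}
\mc L\si'=2F\nu\si''+\left(\frac{2F\nu}{r}-\mc W-\frac{1+F}{r^2}\right)\si' .
\end{equation}
The product rule and the second relation in (\ref{nu}) then give
\begin{align}
\frac{\mc L(\sqrt A\,\si')}{\sqrt A}&=\mc L\si'-2F\nu\si''-(F\nu^2-\mc W)\si'\nonumber\\
&=-\left[\frac1{r^2}+F\Big(\nu-\frac1r\Big)^2\right]\si' ,
\end{align}
which is Eq.~(\ref{identity}).

Next we carry the growing mode over to MVMG. For $\alpha_3=-2/k_3$ and $\alpha_4=3/k_3^2$, expanding in $\mc Y=\mc K-k_3$ gives
\begin{equation}
\mc U=k_3^2+e_3(\mc Y)/k_3+3e_4(\mc Y)/k_3^2 .
\end{equation}
The angular eigenvalue of $\mc K$ is $k_3$ when the reference metric is $(1-k_3)^2(-\ud T^2+\ud r^2+r^2\ud\Omega^2)$ for some $T(t,r)$. Then $\mc Y$ reduces to its $(t,r)$ block $\mc Y_2$, and $\mc U=k_3^2$. The terms $e_3$ and $e_4$ add to the field equations only an angular stress proportional to $V\det\mc Y_2$, which the Bianchi identity forces to vanish. Such a configuration, static or not, therefore solves (\ref{mvmg}) if and only if it solves the Einstein-scalar system and $\det\mc Y_2=0$. In ingoing coordinates, where $\ud s^2=-A\,\ud v^2+2Z\,\ud v\,\ud r+r^2\ud\Omega^2$, the last condition reads
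\begin{equation}
\label{eik}
AT_r^2+2ZT_vT_r+T_v^2+Z^2-A=0 .
\end{equation}
The background has $T=ct+T_0(r)$ with $c>0$, so that $(\pd_xT_0)^2=(1-F)(c^2-A)$. On the non-diagonal branch used in Ref.~\cite{ZZ}, $\pd_xT_0\neq0$, and regularity requires $\pd_xT_0=c$ at the future horizon. Hence $\pd_xT_0>0$ and $F<1$ everywhere outside it.

The growing mode is $e^{\Gamma v}$ times a function regular at the horizon, and it decays exponentially at large $r$ for fixed $t$. The same holds for $\delta F=-rF\si'u$ and $\delta Z/Z=-\int_r^\infty r\si'\pd_ru\,\ud r$, with the integral taken at fixed $v$. Linearizing (\ref{eik}) gives a first-order ordinary differential equation for $\delta T$. Its leading coefficient is $AT_r+ZT_v=Z\pd_xT_0$, which vanishes nowhere, including at the horizon. At fixed $t$ its homogeneous part is $\pd_x\delta T=\Gamma c(1-F)\delta T/\pd_xT_0$, whose solutions increase outward. Integrating inward from infinity thus gives a $\delta T$ that decays at large $r$ and is regular at the horizon. This completes the growing mode of (\ref{mvmg}).

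We now derive Eqs.~(\ref{energy})--(\ref{Eeven}). Here $F=N^2$, $\pd_z=(r/N)\pd_x$ and $N\sqrt\gamma\,\ud^3x=r^2N^2\ud x\,\ud\Omega$. We use real harmonics in the conventions of Ref.~\cite{MP}. The scalar $Y$, the vectors $Y_A,X_A$ and the traceless tensors $Y_{AB},X_{AB}$ have squared norms $1$, $L$ and $L\mu/2$. Since (\ref{quad}) is gauge invariant, we may use the Regge-Wheeler gauge. Since $s^i{}_j$ is conformally invariant, we may evaluate it on the cylinder $\ud z^2+\ud\Omega^2$.

For odd parity, set $\delta g_{tA}=r^2j_tX_A$ and $\delta g_{rA}=r^2j_rX_A$. The GR action is
\begin{equation}
\frac{\mpl^2L}{4}\!\int\!\ud t\,\ud r\left[r^4(\pd_tj_r-j_t')^2+\mu r^2\Big(\frac{j_t^2}{F}-Fj_r^2\Big)\right].
\end{equation}
Replace the first term by $-\mu r\Psi(\pd_tj_r-j_t')-\mu^2\Psi^2/4r^2$, with $\Psi$ auxiliary. Eliminating $j_t$ and setting $P=2rFj_r$ gives the GR part of (\ref{energy}). With $\xi^A=\eta X^A/2$, the strain is $s_{zA}=\frac12(P/N-\eta_z)X_A$ and $s_{AB}=-\eta X_{AB}$, which gives (\ref{Eodd}).

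For even parity, write $\delta\gamma_{ij}\ud x^i\ud x^j=r^2(H\ud z^2+H_\perp\ud\Omega^2)Y$. Moncrief showed \cite{Moncrief} that, once the constraints are solved, the GR Hamiltonian is that of the Zerilli equation for
\begin{equation}
\Psi=\frac{2r}{L}\left[H_\perp+\frac{2F}{\Lambda}(H-rH_\perp')\right].
\end{equation}
Its normalization is fixed by the radiation field $\delta g_{AB}=r\Psi Y_{AB}$ \cite{MP}. The linearized Hamiltonian constraint,
\begin{align}
2r^2FH_\perp''+(6r-5r_h)H_\perp'-\mu H_\perp&\nonumber\\
=2rFH'+(L+2)H&,
\end{align}
is equivalent to $(\Lambda\Psi)'=-2(H-rH_\perp')$. Therefore $H_\perp=L\Psi/2r+F(\Lambda\Psi)'/\Lambda$, and
\begin{align}
\label{w}
w&\equiv H-H_\perp=r^2(H_\perp/r)'-\tfrac12(\Lambda\Psi)'\nonumber\\
&=\frac1r\left[\Psi_{zz}-N\Big(1+\frac{3r_h}{r\Lambda}\Big)\Psi_z+b_0\Psi\right],
\end{align}
where $b_0(r)$ is smooth and bounded. Take $\xi^z=\chi Y/2$ and $\xi^A=\eta Y^A/2$. The strain then has $s_{zA}=-\frac12(\eta_z+\chi)Y_A$ and the traceless angular part $-\eta Y_{AB}$. Its $zz$ component exceeds its mean angular component by $(w-\chi_z-L\eta/2)Y$, and $2/3$ of the square of this difference enters $s_{ij}s^{ij}$. This gives (\ref{Eeven}).

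For $l\leq1$ the tensor harmonics are absent. The remaining components of the strain can then be set to zero by solving ordinary differential equations for $\eta$ and $\chi$, so the mass term has no effect.

To obtain Eq.~(\ref{master}), set $r_h=1$ and $\ep=N_2$. In the layer, $r=1+O(\ep^2)$, $N=\frac z2[1+O(\ep^2)]$ and $U_\pm=O(\ep^2)$. Let $\|h\|^2=\int\ud x\,r^2U_mh^2$. Let $h_\perp$ be the part of $h$ orthogonal to the constants (odd parity) or to the linear functions of $z$ (even parity). The layer has width $O(\ep)$ in $z$, and the measure is comparable to a constant times $\ud z$. Integration in $z$ is therefore an operator of norm $O(\ep)$.

For odd parity, define $\Phi$ by $\Phi_x=P/r$, so that $P/N=\Phi_z$. The choice $\eta=\Phi_\perp$ shows that $\mc E_-\leq\|\Phi_\perp\|^2$. For any $\eta$ we also have $\|\Phi_\perp\|\leq\|\eta\|+O(\ep)\|\Phi_z-\eta_z\|$. By the Cauchy-Schwarz inequality, $\mc E_-=[1+O(\ep^2)]\|\Phi_\perp\|^2$. To leading order $\int P\dot\Psi=\int\dot\Phi\Psi_x$, so the $\Psi$ equation gives $\Psi_x=\dot\Phi$, once the free function of $t$ in $\Phi$ is fixed. The $\Phi$ equation is then (\ref{master}).

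For even parity, let $\Phi=\Psi/r$. Equation (\ref{w}) takes the form $w=\Phi_{zz}+(\beta_1\Phi)_z+\beta_0\Phi$, with $\beta_1=O(\ep)$ and $\beta_0=O(1)$. Put $p_1=\eta_z+\chi$ and $p_2=w-\chi_z-L\eta/2$. Then
\begin{equation}
\label{zz}
(\Phi+\eta)_{zz}=\pd_z(p_1-\beta_1\Phi)+p_2+\tfrac L2\eta-\beta_0\Phi ,
\end{equation}
and integrating twice gives
\begin{align}
\|(\Phi+\eta)_\perp\|\leq{}&O(\ep)\|p_1\|\nonumber\\
&+O(\ep^2)\left(\|p_2\|+\|\eta\|+\|\Phi\|\right).
\end{align}
By Cauchy-Schwarz, $\|\Phi_\perp\|\leq[1+O(\ep^2)]\mc E_+^{1/2}+O(\ep^2)\|\Phi\|$. For the reverse bound, set $p_1=p_2=0$ and take the solution of (\ref{zz}) with $\eta=\eta_\perp$. It exists because the homogeneous solutions are linear up to $O(\ep^2)$, and it satisfies $\|\eta+\Phi_\perp\|=O(\ep^2)\|\Phi\|$. Hence $\mc E_+^{1/2}=\|\Phi_\perp\|+O(\ep^2)\|\Phi\|$, which gives (\ref{master}).

Finally we justify the heavy limit, in which $U_m$ is multiplied by a large constant. Equation (\ref{master}) implies
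\begin{equation}
\int\ud x\left(|\Phi_x|^2+U_m|\Phi_\perp|^2-\omega^2|\Phi|^2\right)=\left[\bar\Phi\Phi_x\right]_{x_1}^{x_2}.
\end{equation}
Flux conservation bounds the edge values of $\Phi$ and $\Phi_x$. If $\int|\Phi|^2\ud x$ stays bounded, then so does $\int|\Phi_x|^2\ud x$, while $\int|\Phi_\perp|^2\ud x\to0$. It follows that $\Phi_\perp\to0$ uniformly. If $\int|\Phi|^2\ud x$ diverged, the same argument applied to the normalized $\Phi$ would produce a nonzero function in the range of $\mc P_\pm$ that vanishes at both edges, and there is none. The order of the limits $U_m\to\infty$ and $\ep\to0$ does not matter, because the exact null spaces of $\mc E_\pm$, given by $P=0$ and $w=0$, agree with the ranges of $\mc P_\pm$ up to $O(\ep^2)$.

With $q=N_1/N_2$, the integrals in Eq.~(\ref{Reven}) are
\begin{align}
D_{ij}&=\frac{(-1)^{i+j}(1-q^2)-8\omega^2r_h^2\,d_{ij}}{4r_h(1-q)^2},\\
d_{11}&=-\ln q-\tfrac12(1-q)(3-q),\nonumber\\
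d_{22}&=-q^2\ln q+\tfrac12(1-q)(1-3q),\nonumber\\
d_{12}&=q\ln q+\tfrac12(1-q^2).\nonumber
\end{align}

\end{document}
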